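# Supersymmetric gravitational instantons in the Euclidean Freedman–Schwarz model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all supersymmetric solutions of Euclidean $D=4$, $N=4$ gauged $SU(2)\times SU(1,1)$ supergravity that have either a chiral Killing spinor or (anti-)self-dual gauge fields. They form five families. One of them contains every Ricci-flat four-metric, with no restriction on its holonomy or Weyl tensor. In particular, the Euclidean Schwarzschild, Kerr, Taub-bolt and Chen–Teo metrics carry globally regular solutions with exactly two Killing spinors. Two further families have non-chiral Killing spinors and are built from 't Hooft instantons and from arbitrary $SU(2)$ monopoles.

## 1 Introduction

Gauged supergravities that descend consistently from ten dimensions are a practical source of string backgrounds. The Freedman–Schwarz model [1] arises in this way on $S^3\times S^3$. Volkov [2] showed that reduction on $S^3\times AdS_3$ gives a Euclidean theory, the Euclidean Freedman–Schwarz (EFS) model, and found spherically symmetric non-abelian solutions. Mahapatra and Singh [3] obtained a domain wall, three product geometries and a gravitational instanton. Their instanton is the Eguchi–Hanson metric with constant scalars and abelian anti-self-dual gauge fields. It has four chiral Killing spinors.

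Supersymmetric instantons have been classified in minimal Euclidean $N=2$ supergravity, both ungauged [4] and gauged [5]. There an anti-self-dual gauge field forces half of the Weyl tensor to vanish. In ten dimensions the general conditions for supersymmetry are known in terms of $G$-structures [6], and Papadopoulos [7] constructed half-supersymmetric $AdS_3\times S^3$ fibrations over hyper-Kähler manifolds. We are not aware of a classification in the EFS model.

Here we solve the Killing spinor and field equations of the EFS model for all couplings, assuming only that a Killing spinor is chiral or that the gauge fields are (anti-)self-dual. The instanton of [3] has both properties. Unlike in [4, 5], the Weyl tensor need not be half-flat: every Ricci-flat metric occurs.

Several ingredients are classical:

- The self-dual spin connection of a Ricci-flat metric is a Yang–Mills instanton, as found by Charap and Duff [8]. Cancelling it against a gauge field is Witten's twist [9].
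- The dilaton obeys the same Poisson equation as in the gauge five-brane [10].
- We use the 't Hooft ansatz [11], Kronheimer's reduction of instantons to monopoles [12], and the radial linear problem for monopoles [13]. The use of spinor bilinears follows [5].

The new results are the supersymmetry of the configurations assembled from these ingredients and the completeness of the list.

Section 2 fixes notation. Section 3 states and proves the classification. Section 4 constructs globally regular solutions, and section 5 is a summary.

## 2 The Euclidean Freedman–Schwarz model

The bosonic fields are a Riemannian metric, a dilaton $\Phi$, an axion $\mathbf a$, and gauge fields $A^a,\dot A^a$ with couplings $g_1,g_2$. Put
$$h=e^{-2\Phi},\qquad U=-\tfrac18(g_1^2-g_2^2)h,\qquad k_{ab}={\rm diag}(1,1,-1).$$
A dot product of field strengths means $F^aF^a+k_{ab}\dot F^a\dot F^b$, and $F^2=F_{\mu\nu}\cdot F^{\mu\nu}$. Greek indices refer to an oriented orthonormal frame $E^\mu$. The self-dual forms are spanned by $\Sigma^a=E^0\wedge E^a+\frac12\epsilon_{abc}E^b\wedge E^c$. On a hyper-Kähler space we take the $\Sigma^a$ to be parallel.

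The field equations [2, 3] are
$$
\begin{aligned}
&R_{\mu\nu}=2\partial_\mu\Phi\,\partial_\nu\Phi-2h^2\partial_\mu\mathbf a\,\partial_\nu\mathbf a+2T_{\mu\nu}+2Ug_{\mu\nu},\\
&\nabla^2\Phi-2h^2(\partial\mathbf a)^2-\tfrac12h^{-1}F^2+2U=0,\\
&\nabla_\mu(h^2\nabla^\mu\mathbf a)+\tfrac12F_{\mu\nu}\cdot{\star F}^{\mu\nu}=0,\\
&D_\rho(h^{-1}F^{\rho\mu}+2\mathbf a\,{\star F}^{\rho\mu})=0,
\end{aligned}\tag{1}
$$
with the last equation holding also for $\dot F$. Here $hT_{\mu\nu}=F_{\mu\rho}\cdot F_\nu{}^\rho-\frac14g_{\mu\nu}F^2$, which vanishes for (anti-)self-dual fields. We ignore additive constants in $\mathbf a$. If $\mathbf a=\mp1/(2h)$, equations (1) reduce to
$$
R_{\mu\nu}=2T_{\mu\nu}+2Ug_{\mu\nu},\qquad \nabla^2h=-F^2+4hU=\mp F_{\mu\nu}\cdot{\star F}^{\mu\nu},\qquad D(h^{-1}F^\mp)=D(h^{-1}\dot F^\mp)=0. \tag{2}
$$

Define $\mathcal F=\frac12\gamma^{\mu\nu}F^a_{\mu\nu}\alpha^a$ and $\dot{\mathcal F}=\frac12k_{ab}\gamma^{\mu\nu}\dot F^a_{\mu\nu}\dot\alpha^b$. A Killing spinor is a Majorana spinor $\epsilon$ for which the following variations vanish:
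$$
\begin{aligned}
\delta\chi&=\Big[\tfrac1{\sqrt2}(\gamma^\mu\partial_\mu\Phi-h\gamma_5\gamma^\mu\partial_\mu\mathbf a)+\tfrac12e^{\Phi}(\mathcal F-\gamma_5\dot{\mathcal F})+\tfrac14e^{-\Phi}(g_1-g_2\gamma_5)\Big]\epsilon,\\
\delta\Psi_\mu&=\Big[D_\mu+\tfrac12h\gamma_5\partial_\mu\mathbf a+\tfrac1{2\sqrt2}e^{\Phi}(\mathcal F+\gamma_5\dot{\mathcal F})\gamma_\mu+\tfrac1{4\sqrt2}e^{-\Phi}(g_1+g_2\gamma_5)\gamma_\mu\Big]\epsilon .
\end{aligned}\tag{3}
$$
Here $\gamma_5=-\gamma^0\gamma^1\gamma^2\gamma^3$ and $D=\nabla-\frac12g_1A^a\alpha^a+\frac12g_2k_{ab}\dot A^a\dot\alpha^b$.

The gravitino variation printed in [3] lacks the factor $\frac12$ in $\mathcal F$ and $\dot{\mathcal F}$, which makes no difference for chiral spinors. With that factor, $\delta\Psi_\mu-\gamma_\mu\delta\chi/\sqrt2$ contains the field strengths only through $F_{\mu\nu}\gamma^\nu$. This is required, because that combination descends from the ten-dimensional connection with torsion.

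Two sign changes preserve (1) and (3):

- reversal of the orientation and of $(\mathbf a,g_2,\dot A)$;
- reversal of $(g_1,g_2,A,\dot A,\gamma^\mu)$.

If $g_1^2=g_2^2\ne0$, we use them to set $g_1=g_2=g>0$.

**Quaternionic notation.** Let $e_\mu=(1,e_1,e_2,e_3)$ be the unit quaternions, $\sigma_i$ the Pauli matrices, and $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Represent each chiral part $\epsilon_\pm$ by a row of two quaternions.

- $\gamma_\mu$ multiplies $\epsilon_-$ on the left by $e_\mu$, and $\epsilon_+$ on the left by $\bar e_\mu$.
- $\alpha^a$ multiplies on the right by $e_a$.
- $\dot\alpha^1,\dot\alpha^2,\dot\alpha^3$ multiply on the right by $\sigma_3,\sigma_1,-J$.

These operators obey the algebra of [2, 3] and generate all real $16\times16$ matrices, so this is the Majorana representation. Then $D\epsilon=\nabla\epsilon+\epsilon\mathcal A$, where
$$\mathcal A=-\tfrac12g_1A^ae_a+\tfrac12g_2(\dot A^1\sigma_3+\dot A^2\sigma_1+\dot A^3J),\qquad \Omega=d\mathcal A-\mathcal A\wedge\mathcal A .$$
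The gauge algebra $\mathfrak g$ consists of matrices $M=m+N$, with $m$ an imaginary quaternion and $N$ real and traceless. Equivalently, $JM$ is Hermitian. A bar denotes entrywise conjugation. For $g_1=g_2=g$,
$$(\mathcal F-\dot{\mathcal F})\epsilon=-g^{-1}\gamma^{\mu\nu}\epsilon\,\Omega_{\mu\nu},\qquad(\mathcal F+\dot{\mathcal F})\epsilon=g^{-1}\gamma^{\mu\nu}\epsilon\,\bar\Omega_{\mu\nu},\qquad\Omega_{\mu\nu}\bar\Omega^{\mu\nu}=\tfrac14g^2F^2 .$$

We need three algebraic facts about a non-zero spinor $\eta=(\eta_1,\eta_2)$ of positive chirality.

**(i)** The imaginary quaternion $w=\eta J\eta^\dagger=\eta_1\bar\eta_2-\eta_2\bar\eta_1$ is a gauge-invariant self-dual two-form. If $w=0$, then $\eta=\eta_0v$ with $\eta_0$ a quaternion and $v$ a real row. If $w=-2r\hat x\neq0$ with $|\hat x|=1$, an $SL(2,\mathbb R)$ transformation makes $\eta_1,\eta_2$ orthogonal and of equal length. An $SU(2)$ transformation then gives $\eta=\sqrt r\,(1,\hat x)$.

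**(ii)** The elements $M\in\mathfrak g$ with $\eta M=0$ are the real multiples of $J\,\overline{\eta^\dagger\eta}$. Direct multiplication gives $\eta J\,\overline{\eta^\dagger\eta}=0$, and a Hermitian $2\times2$ matrix annihilating the row $\eta J$ is unique up to scale.

**(iii)** If $S$ is anti-self-dual and $\rho$ has negative chirality, then $S_{\alpha\beta}\gamma^{\alpha\beta}\eta=0$. Commuting with $\gamma_\mu$ gives
$$S_{\alpha\beta}\gamma^{\alpha\beta}\gamma_\mu\eta=-4S_{\mu\alpha}\gamma^\alpha\eta,\qquad\gamma_\mu S_{\alpha\beta}\gamma^{\alpha\beta}\rho=4S_{\mu\alpha}\gamma^\alpha\rho .$$
Commuting with $\gamma_{\mu\nu}$ gives $(S_{\mu\alpha}\gamma_\nu-S_{\nu\alpha}\gamma_\mu)\gamma^\alpha\eta=2S_{\mu\nu}\eta$.

## 3 Supersymmetric configurations in the EFS model

We first list the configurations. In families A–D we have $g_1=g_2=g>0$, and the solution is defined wherever $h>0$.

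**A. Abelian fields.** The metric is hyper-Kähler. The only gauge fields are $A^3=\dot A^3=b$, and
$$\mathbf a=-\frac1{2h},\qquad\nabla^2h=0,\qquad d\big(h^{-1}(db)^-\big)=0 .$$

**B. Arbitrary Ricci-flat metrics.** The metric is any oriented Ricci-flat metric, with spin connection $\omega^{\mu\nu}$ and self-dual Weyl tensor $W^+$. The other fields are
$$gA^a=-\big(\omega^{0a}+\tfrac12\epsilon_{abc}\omega^{bc}\big),\qquad\dot A^a=(0,b,-b),\qquad\mathbf a=-\frac1{2h},$$
$$\nabla^2h=-g^{-2}|W^+|^2,\qquad d\big(h^{-1}(db)^-\big)=0,\tag{4}$$
where $|W^+|^2=W^+_{\mu\nu\rho\sigma}W^{+\mu\nu\rho\sigma}$.

**C. 't Hooft instantons.** The metric is hyper-Kähler, $f$ is a positive harmonic function, $db$ is anti-self-dual, and
$$gA^a_\mu=-\Sigma^a_{\mu\nu}\partial^\nu\ln f,\qquad\dot A^a=(0,b,-b),\qquad\mathbf a=\frac1{2h},\qquad h=\frac2{g^2}\big(f-|d\ln f|^2\big).\tag{5}$$

**D. Monopoles.** The metric is any Gibbons–Hawking metric [14],
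$$ds^2=V^{-1}(d\tau+\Theta)^2+V\,dx\cdot dx,\qquad d\Theta=-{\star_3}dV,\qquad x=r\hat x\neq0 .$$
The pair $(B,Y)$, valued in the imaginary quaternions, is any local $SU(2)$ monopole:
$$dB-B\wedge B=\star_3\mathcal DY,\qquad\mathcal D=d+[\,\cdot\,,B].$$
The unit adjoint field $n$ satisfies, for unit vectors $t\perp\hat x$,
$$\mathcal D_rn=-2\big(Y-(Y\cdot n)n\big),\qquad\mathcal D_{\hat x\times t}\,n=n\times\mathcal D_tn.\tag{6}$$
The fields are
$$\mathcal A=B+\dot B+V^{-1}(Y+\dot Y)(d\tau+\Theta),\qquad\mathbf a=\frac1{2h},\tag{7}$$
$$h=\frac2{g^2V}\Big(\frac1{r^2}+\frac{4\,Y\cdot n}r-|\mathcal D_rn|^2-|\mathcal D_tn|^2\Big).\tag{8}$$
The $SU(1,1)$ fields $\dot B,\dot Y$ are given explicitly in (18) below.

**E. No gauge fields.** The couplings are arbitrary, and
$$h\,ds^2=dy^2+ds_3^2,\qquad d\Phi=p\,dy,\qquad h\,d\mathbf a=q\,dy,\qquad p^2-q^2=\tfrac18(g_1^2-g_2^2).$$
Here $p,q$ are constants and $ds_3^2$ has constant curvature $q^2$. This family lifts to known parallelisable backgrounds [15]. It contains the domain wall ($q=0$) and the $E^1\times S^3$ solution ($p=0$) of [3].

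**Theorem 1.** *Let $(g_1,g_2)\ne(0,0)$, and consider a solution of (1) with a non-zero Killing spinor. Suppose that the spinor is chiral, or that $F$ and $\dot F$ are both self-dual, or that both are anti-self-dual. Then near every point of a dense open set the solution belongs to one of the families A–E, up to gauge transformations, choice of frame and the sign changes of section 2. Conversely, every member of A–E solves (1) and has a non-zero Killing spinor.*

The proof occupies the rest of this section. We work locally, near a point where each quantity that distinguishes two cases is either non-zero or vanishes identically. Such points form a dense open set.

### 3.1 Chiral Killing spinors

Choose the orientation so that $\gamma_5\epsilon=\epsilon$, and put $X=\mathcal F-\dot{\mathcal F}+\frac12h(g_1-g_2)$. Separating the chiralities in (3) gives
$$\gamma^\mu(\partial_\mu\Phi+h\partial_\mu\mathbf a)\epsilon=0,\qquad(D_\mu+\tfrac12h\partial_\mu\mathbf a)\epsilon=0,\qquad X\epsilon=0,\qquad X\gamma_\mu\epsilon=0 .$$
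Contract the last equation with $\gamma^\mu$. Since $\gamma^\mu\gamma^{\alpha\beta}\gamma_\mu=0$, we obtain $g_1=g_2$. The first equation gives $\mathbf a=-1/(2h)$. The second then becomes $D\eta=0$ for $\eta=h^{1/4}\epsilon$.

The last two equations imply $[X,\gamma_\mu]\eta=0$, that is,
$$\gamma^\nu\eta\,\Omega_{\mu\nu}=0.\tag{9}$$
Conversely, (9) and its contraction with $\gamma^\mu$ give back both of them.

The integrability condition of $D\eta=0$ is $\eta\,\Omega_{\mu\nu}=-\frac14R_{\mu\nu\alpha\beta}\gamma^{\alpha\beta}\eta$. By the first Bianchi identity, (9) is therefore equivalent to $R_{\mu\nu}\gamma^\nu\eta=0$, and so to $R_{\mu\nu}=0$. Thus a positive chirality spinor is Killing exactly when
$$g_1=g_2,\qquad\mathbf a=-\frac1{2h},\qquad R_{\mu\nu}=0,\qquad D\eta=0 .$$
The two-form $w$ is then parallel, and there are two cases.

*Case $w\ne0$.* The metric is Kähler and Ricci-flat, hence locally hyper-Kähler. By (i) and a constant rotation of the frame, $\eta$ is a constant multiple of $(1,-e_3)$. By (ii), $D\eta=0$ holds exactly when $\mathcal A$ is proportional to $e_3-J$. This is the gauge field of family A. Left multiplication of $\eta$ by constant quaternions gives four Killing spinors.

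*Case $w=0$.* Write $\eta=\eta_0v$ with $|\eta_0|=1$. Then $\eta^\dagger\eta=v^Tv$ is parallel, so $v$ is parallel. Choose the gauge $v=(1,0)$, $\eta_0=1$. The condition $Dv=0$ gives $\dot A^a=(0,b,-b)$. On positive chirality spinors,
$$\tfrac14\omega^{\mu\nu}\gamma_{\mu\nu}=-\tfrac12e_a\big(\omega^{0a}+\tfrac12\epsilon_{abc}\omega^{bc}\big),$$
so $D\eta_0=0$ gives the $SU(2)$ field of family B. Its curvature is that of the bundle $\Lambda^+$ of self-dual forms. For a Ricci-flat metric this curvature is self-dual, with $g^2F^a_{\mu\nu}F^{a\mu\nu}=|W^+|^2$.

In both cases $b$ lies along a null direction of the gauge algebra, so it drops out of $T_{\mu\nu}$, $F^2$ and $F\cdot{\star F}$. Hence $T_{\mu\nu}=0$, and (2) reduces exactly to the equations listed for A and B.

### 3.2 Self-dual gauge fields

Suppose that $\star F=\pm F$ and $\star\dot F=\pm\dot F$, with the field strengths not both zero. The gauge equations and Bianchi identities give $F^{\rho\mu}\partial_\rho(h^{-1}\pm2\mathbf a)=0$, and likewise for $\dot F$. A non-zero (anti-)self-dual form is invertible, so $\mathbf a=\mp1/(2h)$. Equations (2) then give $U=0$ and $R_{\mu\nu}=0$. We may therefore set $g_1=g_2=g>0$ and treat the two dualities separately.

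Whenever $\mathbf a=-1/(2h)$, the negative chirality part of $\delta\chi=0$ reads
$$(\mathcal F+\dot{\mathcal F}+gh)\,\epsilon_-=0.\tag{10}$$
Self-dual forms annihilate $\epsilon_-$. So for self-dual fields every Killing spinor is chiral, and section 3.1 applies.

### 3.3 Anti-self-dual gauge fields

Now $\mathbf a=1/(2h)$. Put
$$\epsilon_+=h^{1/4}\eta,\qquad\epsilon_-=-\frac{2\sqrt2}{g}\,h^{-1/4}\rho,\qquad u=\frac{g^2h}8 .$$
Using (iii), the Killing spinor equations become
$$D_\mu\eta=\gamma_\mu\rho,\tag{11}$$
$$D_\mu\rho=\tfrac12\gamma^\nu\eta\,\Omega_{\mu\nu},\tag{12}$$
$$Q\equiv\gamma^\mu\partial_\mu u\;\eta+2u\rho+\tfrac14\gamma^{\mu\nu}\rho\,\bar\Omega_{\mu\nu}=0.\tag{13}$$
By (11), $\eta$ cannot vanish on an open set.

**The metric.** Differentiating (11) gives
$$\gamma_\nu D_\mu\rho-\gamma_\mu D_\nu\rho=\tfrac14R_{\mu\nu\alpha\beta}\gamma^{\alpha\beta}\eta+\eta\,\Omega_{\mu\nu}.\tag{14}$$
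By (12) and (iii), the left side equals $\eta\,\Omega_{\mu\nu}$. The spin curvature thus annihilates $\eta$. It acts by quaternion multiplication, so it vanishes on all positive chirality spinors. Hence the metric is hyper-Kähler.

Conversely, for a hyper-Kähler metric and anti-self-dual $\Omega$, (11) implies (12). Indeed, the difference $\Delta_\mu$ of the two sides of (12) obeys $\gamma_\nu\Delta_\mu=\gamma_\mu\Delta_\nu$. Contracting with $\gamma^\nu$ and then with $\gamma^\mu$ gives $\Delta_\mu=0$.

For a hyper-Kähler metric and an arbitrary connection, the self-dual part of (14) is
$$\eta\big(\Omega_{0a}+\tfrac12\epsilon_{abc}\Omega_{bc}\big)=e_a\,\gamma^\mu D_\mu\rho.\tag{15}$$

**The field equations.** By (2), the only one left is $\nabla^2h=-F^2$. It follows from (11)–(13), because
$$\gamma^\mu D_\mu Q=\big(\nabla^2u+\tfrac12\Omega_{\mu\nu}\bar\Omega^{\mu\nu}\big)\eta=\tfrac18g^2(\nabla^2h+F^2)\,\eta .$$
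In this computation:

- the first derivatives of $u$ cancel, since $\gamma^\mu\gamma^\nu\gamma_\mu=-2\gamma^\nu$;
- $\gamma^\mu D_\mu\rho=0$ by (12) and (iii);
- the derivative of $\bar\Omega$ drops out by (iii) and $D^\mu\bar\Omega_{\mu\nu}=0$;
- the remaining term is $\frac12\gamma^\mu\gamma^\beta\eta\,\Omega_{\mu\nu}\bar\Omega_{\beta\nu}$, whose part antisymmetric in $\mu\beta$ is anti-self-dual and vanishes by (iii).

**The bilinears.** Define a vector $\xi=\xi^\mu e_\mu$, a Hermitian matrix $K$ and an element $\Lambda\in\mathfrak g$ by
$$\xi=\eta J\rho^\dagger,\qquad K=u\,\eta^\dagger\eta+\overline{\rho^\dagger\rho},\qquad\Lambda=-J\bar K .$$
Equation (11) gives $\partial_\mu w=\xi\bar e_\mu-e_\mu\bar\xi$ and $D_\xi\eta=\eta J\rho^\dagger\rho$. With (ii), these read
$$dw^a=-2\,i_\xi\Sigma^a,\qquad D_\xi\eta+\eta\Lambda=0.\tag{16}$$

**Lemma.** *Given (11) and (12), equation (13) is equivalent to $D\Lambda=i_\xi\Omega$.*

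*Proof.* Put $Z_\alpha=\eta^\dagger e_\alpha\rho$, so that ${\rm Re}\,(Z_{\alpha,12}-Z_{\alpha,21})=\xi_\alpha$. Equations (11), (12) and (iii) give
$$\eta^\dagger e_\mu Q+{\rm h.c.}=2D_\mu(u\,\eta^\dagger\eta)+(Z_\alpha\bar\Omega_{\mu\alpha}+{\rm h.c.}),\qquad2D_\mu(\rho^\dagger\rho)=Z_\alpha^\dagger\Omega_{\mu\alpha}+{\rm h.c.}$$
For any quaternionic matrix $Z$ and any $M\in\mathfrak g$,
$$(Z\bar M+{\rm h.c.})-\overline{(Z^\dagger M+{\rm h.c.})}=2\,{\rm Re}(Z_{12}-Z_{21})\,J\bar M .$$
For $M=m$, the $ij$ entry of the left side is $-2m\,{\rm Re}(Z_{ij}-Z_{ji})$. For $M=N$, the left side is $(Z-Z^T)N+N^T(Z^\dagger-\bar Z)$, and one uses $N^TJ=-JN$.

Combining these relations with $K=J\bar\Lambda$ gives
$$\eta^\dagger e_\mu Q+{\rm h.c.}=2J\;\overline{\big(D_\mu\Lambda-\xi^\alpha\Omega_{\alpha\mu}\big)} .$$
It remains to see that the left side vanishes for all $\mu$ only if $Q=0$. If, say, $\eta_1\neq0$, its $11$ entry gives $Q_1=0$, and its $12$ entry then gives $Q_2=0$. ∎

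### 3.4 't Hooft instantons

Suppose that $\xi\equiv0$. Then $w$ is constant, $D\Lambda=0$ and $\eta\Lambda=0$. Differentiating the last equation gives $\rho\Lambda=0$. Since $u>0$, we have $\Lambda\ne0$, so its left kernel is a single quaternionic line. Thus $\rho=\lambda\eta$ for a quaternion $\lambda$, and $0=\xi=w\bar\lambda$. If $w\ne0$, then $\rho=0$ and the spinor is chiral.

Otherwise $\eta=\eta_0v$ and $\rho=\rho_0v$ with $v$ real. The matrix $K=(u|\eta_0|^2+|\rho_0|^2)\,v^Tv$ is parallel. Rescale $v$ so that
$$u|\eta_0|^2+|\rho_0|^2=\tfrac14.\tag{17}$$
Then $v$ is parallel. Choose the gauge $v=(1,0)$ and $\eta_0=f^{-1/2}>0$. As before, $\dot A^a=(0,b,-b)$.

The real part of (11) gives $\rho_0=\bar e_\mu\partial_\mu\eta_0$. Since ${\rm Im}(e_\mu\bar e_\nu)=-\Sigma^a_{\mu\nu}e_a$, its imaginary part gives the $SU(2)$ field in (5). Using $e_\mu\rho_0e_\mu=-2\bar\rho_0$, we find
$$e_\mu D_\mu\rho_0=\nabla^2\eta_0-3\eta_0^{-1}|d\eta_0|^2=-\tfrac12\eta_0^3\,\nabla^2f .$$
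By (15), the $SU(2)$ field is anti-self-dual exactly when $f$ is harmonic. Finally, (17) is the formula for $h$ in (5).

Conversely, the data of family C satisfy (11), and hence (12). They have $\xi=0$ and $DK=0$, so the Lemma gives (13).

### 3.5 Monopoles

Suppose that $\xi\ne0$. By (16), $\xi$ preserves the closed forms $\Sigma^a$ and has moment map $x=-w/2$. The metric therefore has Gibbons–Hawking form with $\xi=\partial_\tau$ [14]. We use the frame $E^0=V^{-1/2}(d\tau+\Theta)$, $E^i=V^{1/2}dx^i$.

Choose a gauge in which $\mathcal A(\xi)=-\Lambda$. The Lemma and (16) then say that $\mathcal A$ and $\eta$ are independent of $\tau$. So $\mathcal A$ has the form (7), with $Y+\dot Y=-V\Lambda$. Anti-self-duality is the Bogomolny equation for $(B,Y)$ and for $(\dot B,\dot Y)$ [12]. Equation (11) becomes $\rho=V^{-1/2}\eta(Y+\dot Y)$ together with
$$\partial_i\eta+\eta(B_i+\dot B_i)=e_i\,\eta\,(Y+\dot Y).$$

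By (i) we may take $\eta=\sqrt r(1,\hat x)$. Let $n$ be the adjoint field that equals $\hat x$ in this gauge. Identify real columns with elements $z=z_1+z_2\hat x$ of the plane $P={\rm span}(1,\hat x)$, and real matrices with real-linear maps of $P$. Let $\parallel$ and $\perp$ denote components along and orthogonal to $P$, and put $L(z)=Y^\parallel z+\dot Y(z)$. The radial and tangential parts of the last equation are
$$
\begin{aligned}
&\frac z{2r}+B_r^\parallel z+\dot B_r(z)=\hat x\,L(z),&&B_r^\perp=\hat x\,Y^\perp,\\
&B_t^\parallel z+\dot B_t(z)=t\,Y^\perp\bar z,&&\frac{z_2t}r+zB_t^\perp=t\,L(z).
\end{aligned}
$$

In this gauge $\mathcal D_rn=2\hat xB_r^\perp$ and $\mathcal D_tn=t/r+2\hat xB_t^\perp$. The upper right equation is therefore the first equation of (6). The lower right equation becomes
$$L(z)=-\frac{\hat xz}{2r}+\tfrac12\hat x\sigma\bar z,\qquad\sigma=t^{-1}\mathcal D_tn\in P .$$
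Since $L$ does not depend on $t$, neither does $\sigma$. This is the second equation of (6). What remains determines the $SU(1,1)$ fields:
$$
\begin{aligned}
\dot Y(z)&=-\Big(Y\cdot n+\frac1{2r}\Big)\hat xz+\tfrac12\hat x\sigma\bar z,\\
\dot B_r(z)&=-B_r^\parallel z-\tfrac12\sigma\bar z,\qquad\dot B_t(z)=-B_t^\parallel z+t\,Y^\perp\bar z .
\end{aligned}\tag{18}
$$
These maps are traceless, as required.

To find $h$, expand the definition of $K$:
$$K_{11}K_{22}-|K_{12}|^2=u\,|\eta_1\bar\rho_2-\eta_2\bar\rho_1|^2=u/V .$$
Since also $K=V^{-1}J(Y-\dot Y)$, we obtain $uV=\det\dot Y-|Y|^2$. From (18), $\det\dot Y=(Y\cdot n+\frac1{2r})^2-\frac14|\sigma|^2$. Together with $|\mathcal D_rn|=2|Y^\perp|$, this gives (8).

**The converse.** Start from the data of family D, pass to a gauge with $n=\hat x$, and define $\dot B,\dot Y$ by (18). Then (11) holds.

The $SU(2)$ curvature is anti-self-dual, so both entries of the left side of (15) lie in the two-plane $P$. As $a$ varies, a non-zero entry of the right side would span three dimensions. Hence both sides vanish. Since $\eta_1,\eta_2$ are independent over $\mathbb R$, the $SU(1,1)$ curvature is anti-self-dual as well. So (12) holds.

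Next, $w=-2x$ and (16) give $\xi=\partial_\tau$. Put $\Lambda'=-\mathcal A(\xi)$. Invariance under $\xi$ gives $D\Lambda'=i_\xi\Omega$ and $\eta(\Lambda'+J\rho^\dagger\rho)=0$. By (ii), $\Lambda'=\Lambda$ for a unique function $u$. The computation above identifies this function with $g^2h/8$, where $h$ is given by (8). The Lemma now gives (13).

**Size of the family.** Equations (6) are solved by $n=s^{-1}e_3s$, where the quaternion $s$ obeys
$$\mathcal D_rs=e_3sY,\qquad\mathcal D_{\hat x\times t}\,s=e_3\mathcal D_ts,\qquad\mathcal Ds=ds+sB .$$
This is the radial linear problem of [13], whose compatibility follows from the Bogomolny equation. Its solutions give one free holomorphic function in $n$.

We may impose $\mathcal D_tn=0$ at a chosen point, and put the origin so close to it that $1/r^2$ dominates in (8). Hence every $SU(2)$ monopole occurs locally on every Gibbons–Hawking space. The map (18) to an $SU(1,1)$ monopole is a Bäcklund transformation, in the spirit of [16].

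### 3.6 Vanishing gauge fields

If $F=\dot F=0$, the two entries of the spinor rows decouple. So let $\epsilon_\pm$ be single quaternions. The chiral case has been treated, so we take both to be non-zero.

The equation $\delta\Psi_\mu-\gamma_\mu\delta\chi/\sqrt2=0$ says that $h^{1/4}\epsilon_\pm$ are parallel for
$$\nabla'_\mu=\tilde\nabla_\mu-\tfrac12h\,\gamma_5\gamma_\mu{}^\nu\partial_\nu\mathbf a .$$
Here $\tilde\nabla$ is the Levi-Civita connection of $h\,ds^2$. The connection $\nabla'$ is metric, with torsion dual to a multiple of $h\,d\mathbf a$. Right multiplication by quaternions turns $h^{1/4}\epsilon_\pm$ into parallel bases, so $\nabla'$ is flat.

In the metric $h\,ds^2$, the dilatino equation is
$$\gamma^\mu(\partial_\mu\Phi\pm h\partial_\mu\mathbf a)\,\epsilon_\pm=-\frac{g_1\pm g_2}{2\sqrt2}\,\epsilon_\mp .$$
So the forms $d\Phi\pm h\,d\mathbf a$ are $\nabla'$-parallel, collinear and not both zero. Their inner product is $(g_1^2-g_2^2)/8$.

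Their common unit direction is orthogonal to the torsion. It is therefore $\tilde\nabla$-parallel, and equals $dy$ for a coordinate $y$. Flatness of $\nabla'$ says that the transverse space has curvature $q^2$. This is family E.

Conversely, in family E the connection $\nabla'$ is flat, and the dilatino equation is a pair of linear relations with vanishing determinant. So Killing spinors exist. The Ricci tensor is $2(q^2-p^2)\,ds_3^2$, and substitution verifies (1). This completes the proof of Theorem 1. ∎

## 4 Gravitational instantons

We now turn to global solutions, beginning with family B.

**Theorem 2.** *Let $M$ be a complete, connected, oriented Ricci-flat four-manifold with $0<\int|W^+|^2<\infty$. Family B has a smooth solution on all of $M$ with $b=0$ and $h>0$ if and only if*
$$\int_1^\infty\frac{R\,dR}{{\rm Vol}\,B_R}<\infty,\tag{19}$$
*where $B_R$ is a geodesic ball. In that case the solutions are exactly*
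$$h(x)=h_0+g^{-2}\int_MG(x,y)\,|W^+|^2(y)\,dy,\qquad h_0\ge0,\tag{20}$$
*where $G$ is the minimal positive Green function of $-\nabla^2$. Each has exactly two linearly independent Killing spinors.*

*Proof.* A positive solution of (4) is a non-constant positive superharmonic function. Such functions exist only if $M$ has a positive Green function. For complete manifolds of non-negative Ricci curvature, this is equivalent to (19) [17].

Assume (19). By the maximum principle, $G(x,\cdot)$ is bounded outside any neighbourhood of $x$. So (20) converges and defines a smooth positive solution.

The maximum principle on an exhaustion of $M$ shows that any positive solution dominates the integral term in (20). The difference is non-negative and harmonic. It is therefore constant, by Yau's Liouville theorem for non-negative Ricci curvature [18].

By (10), all Killing spinors have positive chirality. The twist identifies them with pairs of parallel sections of $\mathbb R\oplus\Lambda^+$. A non-zero parallel section of $\Lambda^+$ would make $M$ Kähler and force $W^+=0$. So there are exactly two. ∎

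The twisted spinor bundle is a tensor bundle, so $M$ need not be spin. The hypotheses hold for the Euclidean Schwarzschild, Kerr, Taub-bolt and Chen–Teo [19] metrics, which have cubic volume growth and curvature $O(r^{-3})$. None of these metrics has a parallel spinor.

**Schwarzschild.** Put $N^2=1-2m/r$ and let $\tau$ have period $8\pi m$. The solution is
$$ds^2=N^2d\tau^2+N^{-2}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),$$
$$gA^1=-\frac m{r^2}d\tau+\cos\theta\,d\phi,\qquad gA^2=-N\sin\theta\,d\phi,\qquad gA^3=N\,d\theta,$$
$$h=h_0+\frac1{g^2m}\Big(\frac1r+\frac m{r^2}+\frac{4m^2}{3r^3}\Big),\qquad\mathbf a=-\frac1{2h},\qquad\dot A=0 .$$
Direct computation gives
$$gF^a=\frac m{r^3}\,(-2\Sigma^1,\Sigma^2,\Sigma^3),\qquad r^{-2}(r^2N^2h')'=-\frac{24m^2}{g^2r^6}=-F^2 .$$
The profile of $h$ is the one familiar from dilaton–Gauss–Bonnet gravity [20]. The gauge field is the Levi-Civita connection on $\Lambda^+$, so it is smooth at $r=2m$. The Killing spinors are $\epsilon_+=h^{-1/4}(c_1,c_2)$, with real constants $c_i$.

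**Eguchi–Hanson.** The instanton of [3] is the member of family A with $h=1$ and $db$ the normalisable harmonic form. The same metric with the opposite orientation has $|W^+|^2=384a^8/r^{12}$, in the coordinates of [3]. It gives a non-abelian member of family B, with
$$h=h_0+\frac1{g^2}\Big(\frac{24}{r^2}+\frac{8a^4}{r^6}\Big).$$

**Multi-instantons.** In family C, take flat $\mathbb R^4$, $b=0$ and
$$f=c+\sum_{i=1}^k\frac4{|x-x_i|^2},\qquad c>0 .$$
The gauge field is the 't Hooft $k$-instanton with equal sizes, whose singularities at the $x_i$ are removable. We have
$$|df|\le\sum_i\frac{8}{|x-x_i|^{3}}\le(f-c)^{3/2},$$
so (5) gives $h>0$ away from the $x_i$.

Near $x_i$, write $f=4/|x-x_i|^2+f_0$. The poles of $f$ and $|d\ln f|^2$ cancel, and $h$ is smooth with $h(x_i)=6f_0(x_i)/g^2>0$. The solution is regular for any number of distinct centres.

**Taub–NUT.** In family D, take $V=1+\ell/r$, $\mathcal Dn=0$ and $Y=(c-\frac1{4r})n$, with $\ell,c>0$. Equations (18) and (8) give
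$$\dot Y=\Big(c+\frac1{4r}\Big)J,\qquad h=\frac{8c}{g^2(r+\ell)} .$$
In a gauge with $n=e_3$, the field strengths are
$$gF^3=-2\Big(c+\frac1{4\ell}\Big)\beta,\qquad g\dot F^3=2\Big(c-\frac1{4\ell}\Big)\beta,\qquad\beta=d\big(V^{-1}(d\tau+\Theta)\big).$$
The form $\beta$ and the function $h$ are smooth at the nut, so this solution is also regular.

The last two solutions are real analytic on simply connected manifolds. Their local non-chiral Killing spinors therefore extend globally.

## 5 Summary

We have classified the supersymmetric solutions of the EFS model with a chiral Killing spinor or with (anti-)self-dual gauge fields. Non-zero field strengths in these classes require $g_1^2=g_2^2$ and a Ricci-flat metric. Every Ricci-flat metric occurs locally. Theorem 2 decides global existence on complete manifolds with non-zero square-integrable $W^+$, and it covers the Euclidean Schwarzschild and Kerr black holes. By the consistency of the reduction [2], all these solutions lift locally to supersymmetric solutions in ten dimensions.

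The classification does not cover solutions whose Killing spinors are all non-chiral and whose field strengths have both dualities, such as the electro-vac solutions of [3]. We also make no claim about stability, since the Euclidean action is indefinite.

## References

1. D. Z. Freedman and J. H. Schwarz, Nucl. Phys. B137 (1978) 333.
2. M. S. Volkov, *Euclidean Freedman-Schwarz model*, hep-th/9910116.
3. S. Mahapatra and H. Singh, *Supersymmetric configurations in Euclidean Freedman-Schwarz model*, hep-th/0005051.
4. J. B. Gutowski and W. A. Sabra, arXiv:1007.2421.
5. M. Dunajski, J. Gutowski, W. Sabra and P. Tod, arXiv:1006.5149 and arXiv:1012.1326.
6. U. Gran, P. Lohrmann and G. Papadopoulos, hep-th/0510176.
7. G. Papadopoulos, arXiv:0809.1156.
8. J. M. Charap and M. J. Duff, Phys. Lett. B69 (1977) 445.
9. E. Witten, Commun. Math. Phys. 117 (1988) 353.
10. A. Strominger, Nucl. Phys. B343 (1990) 167.
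11. E. Corrigan and D. B. Fairlie, Phys. Lett. B67 (1977) 69; R. Jackiw, C. Nohl and C. Rebbi, Phys. Rev. D15 (1977) 1642.
12. P. B. Kronheimer, *Monopoles and Taub-NUT metrics*, M.Sc. thesis, Oxford (1985).
13. N. J. Hitchin, Commun. Math. Phys. 83 (1982) 579; S. Jarvis, J. Reine Angew. Math. 524 (2000) 17.
14. G. W. Gibbons and S. W. Hawking, Phys. Lett. B78 (1978) 430; G. W. Gibbons and P. J. Ruback, Commun. Math. Phys. 115 (1988) 267.
15. J. Figueroa-O'Farrill, T. Kawano and S. Yamaguchi, hep-th/0308141.
16. E. Corrigan, D. B. Fairlie, R. G. Yates and P. Goddard, Commun. Math. Phys. 58 (1978) 223.
17. N. Th. Varopoulos, J. Funct. Anal. 44 (1981) 359; P. Li and S.-T. Yau, Acta Math. 156 (1986) 153.
18. S.-T. Yau, Commun. Pure Appl. Math. 28 (1975) 201.
19. Y. Chen and E. Teo, Phys. Lett. B703 (2011) 359.
20. S. Mignemi and N. R. Stewart, Phys. Rev. D47 (1993) 5259.
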